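\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}^{d}}
\newcommand{\Z}{\mathbb{Z}_{2}^{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\av}{av}

\begin{document}

\subjclass[2020]{42B25 (primary), 42C10 (secondary)}
\keywords{Lusin's area integral, $g$-function, Dunkl harmonic oscillator, weighted inequality, Agmon distance}

\title[Optimal weights for square functions]{Optimal weights for Lusin's area integrals and $g$-functions of the Dunkl harmonic oscillator}
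\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights for which Lusin's area integrals of the $\Z$ Dunkl harmonic oscillator are of strong type $(p,p)$, $1<p<\infty$, or of weak type $(p,p)$, $1\le p<\infty$. No symmetry, growth or Muckenhoupt condition is assumed in advance, and the answer depends on the aperture of the cone. Together with parallel results for $g$-functions, this identifies the exact class of weights for which the conclusion of a theorem of Szarek holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper continues the study of square functions of the Dunkl harmonic oscillator with reflection group $\Z$, begun by Szarek \cite{Sz}. He considered three kinds of $g$-functions and three kinds of Lusin's area integrals, and proved weighted $L^p$ and weak type $(1,1)$ bounds for reflection invariant Muckenhoupt weights. Nowak, Stempak and Szarek \cite{NSS} extended this to all admissible parameters and to higher order derivatives, with the same weights. We replace the hypothesis on the weight in Szarek's theorem by one that is necessary and sufficient, for every $1\le p<\infty$ and all admissible parameters.

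For the classical harmonic oscillator it is known that the Muckenhoupt classes are too small. Bongioanni, Harboure and Salinas \cite{BHS} introduced larger classes based on the critical radius, and Bailey \cite{B} allowed exponential growth in the Agmon distance. The work closest to ours is that of Wang, Yang and Zhang \cite{WYZ}, who characterized the weights for Riesz transforms and for the heat maximal operator of $-\Delta+|x|^2$. Conditions (A) and (G) below are modelled on these papers; in particular, the exclusion of the critical rate of growth already appears in \cite{WYZ}.

Area integrals have two features of their own. First, the cone with vertex at $x$ eventually approaches the origin. Hence the area integral of a compactly supported function decays more slowly than the ground state, and the weight must satisfy an extra integrability condition. This condition depends on the derivative, on the bottom of the spectrum and on the aperture. Second, the width of the cone forces subcritical growth of the weight even when only a weak type inequality is assumed. This is why we obtain a characterization at $p=1$. We show that the corresponding statement for $g$-functions is false.

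Let $d\ge1$ and $\alpha\in(-1,\infty)^d$. Put
$$
k_i=\alpha_i+\tfrac12,\qquad J=\{i:k_i\ne0\},\qquad N=d+2\sum_i k_i>0,\qquad dw(x)=\prod_i|x_i|^{2k_i}\,dx .
$$
Let $\sigma_i$ change the sign of the $i$th coordinate, and let $\sigma_K=\prod_{i\in K}\sigma_i$ for $K\subset\{1,\dots,d\}$. The Dunkl operators, the oscillator and the associated derivatives are
\begin{gather*}
T^\alpha_jf=\partial_jf+k_j\frac{f-f\circ\sigma_j}{x_j},\qquad L_\alpha=-\sum_j(T_j^\alpha)^2+|x|^2,\\
\delta_j=T_j^\alpha+x_j,\qquad \delta_j^*=-T_j^\alpha+x_j .
\end{gather*}
The standard self-adjoint realization of $L_\alpha$ in $L^2(dw)$ has eigenvalues $N,N+2,\dots$, and we write $T_t=\exp(-tL_\alpha)$.

In Section \ref{pre} we state the results and reduce them to three propositions, which rest on a set of kernel estimates. Section \ref{suf} proves that our conditions are sufficient. Section \ref{nec} proves that they are necessary and gives the counterexamples. The kernel estimates are verified in Section \ref{ker}.

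We write $\br{x}=1+|x|$ and $\rho(x)=\br{x}^{-1}$. The cube with center $x$ and side $2r$ is $Q(x,r)$, and $Q_x=Q(x,\rho(x))$. The side of a cube $Q$ is $\ell(Q)$, and $\av_Qf$ is the $w$-average of $f$ over $Q$. The measure $w$ is doubling and reverse doubling, since
$$
V_r(x):=w(Q(x,r))\simeq r^d\prod_i(|x_i|+r)^{2k_i}.
$$
A weight is a locally $w$-integrable function $W$ that is positive a.e. We put $W(E)=\int_EW\,dw$, and $\|f\|$ is the norm in $L^p(W)=L^p(\RR,W\,dw)$. Strong and weak type always refer to the measure $W\,dw$. The constants in $\lesssim$ and $\simeq$ may depend on $d,\alpha,p,W$ and the aperture.

\section{Preliminaries and statement of results}\label{pre}

Throughout, $\tau=\sinh2t$. The kernel of $T_t$ with respect to $w$ is (see \cite{Sz,NSS})
\begin{equation}\label{G}
G_t(x,y)=\tau^{-N/2}\exp\Big(-\frac{\coth2t}{2}\big(|x|^2+|y|^2\big)\Big)\prod_{i=1}^d\mathcal E_i\Big(\frac{x_iy_i}{\tau}\Big),
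\end{equation}
where $\mathcal E_i(u)=\frac12\big(I_{\alpha_i}(u)/u^{\alpha_i}+u\,I_{\alpha_i+1}(u)/u^{\alpha_i+1}\big)$. This entire function is a multiple of the rank one Dunkl kernel, so $T_j^\alpha$ acts on $x\mapsto\mathcal E_j(cx_j)$ as multiplication by $c$. Therefore
\begin{equation}\label{der}
\delta_{j,x}G_t(x,y)=\frac{y_j-e^{-2t}x_j}{\tau}\,G_t(x,y),\qquad
\delta^*_{j,x}G_t(x,y)=\frac{e^{2t}x_j-y_j}{\tau}\,G_t(x,y).
\end{equation}
Let $\bar x$ arise from $x$ by replacing $x_i$ with $|x_i|$ for $i\in J$, and put
$$
\Phi_t(x,y)=\tfrac14\big(|x-y|^2\coth t+|x+y|^2\tanh t\big),\qquad b_i(u)=e^{-|u|}\mathcal E_i(u).
$$
For $i\notin J$ we have $\mathcal E_i(u)=e^u/\sqrt{2\pi}$. Hence
\begin{equation}\label{G2}
G_t(x,y)=c\,\tau^{-N/2}e^{-\Phi_t(\bar x,\bar y)}\prod_{i\in J}b_i(x_iy_i/\tau).
\end{equation}
Recall the expansion $I_\nu(u)\sim(2\pi u)^{-1/2}e^u\big(1-\frac{4\nu^2-1}{8u}+\dots\big)$, $u\to\infty$, which may be differentiated. It shows that there is $c_0>0$ such that, for $i\in J$,
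\begin{equation}\label{b}
\begin{aligned}
&|b_i(u)|+|ub_i'(u)|\lesssim\br{u}^{-k_i}\ \ (u>0),\qquad
|b_i(u)|+|ub_i'(u)|\lesssim\br{u}^{-k_i-1}\ \ (u<0),\\
&b_i(u)\simeq\br{u}^{-k_i}\ \ (u\ge-c_0),\qquad
k_i\,b_i(u)\simeq\br{u}^{-k_i-1}\ \ (u\le-1/c_0).
\end{aligned}
\end{equation}

The Agmon distance $\ag(x,y)$ is the infimum of $\int|\gamma||\gamma'|$ over paths from $x$ to $y$. Solving $\gamma''=4\gamma$, one finds that $\Phi_t(x,y)$ is the minimum of $\int_0^t(|\gamma'|^2/4+|\gamma|^2)$ over such paths. Optimizing over parametrizations gives
\begin{equation}\label{ag}
\ag(x,y)=\inf_{t>0}\Phi_t(x,y)=
\begin{cases}\frac12|x-y||x+y|,&x\cdot y\ge0,\\[2pt] \frac12(|x|^2+|y|^2),&x\cdot y<0.\end{cases}
\end{equation}
With $t_*=\min(t,1)$ we have
\begin{equation}\label{size}
\Phi_t(x,y)\simeq\frac{|x-y|^2}{t_*}+t_*(|x|^2+|y|^2),\qquad 1+\ag(x,y)\simeq1+|x-y|\big(\br x+\br y\big).
\end{equation}

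Fix an aperture $\beta>0$, and let $\D$ be one of $t\partial_t$, $\sqrt t\,\delta_j$, $\sqrt t\,\delta_j^*$. We consider
\begin{align*}
g(f)(x)&=\|\D T_tf(x)\|_{L^2(dt/t)},\\
S(f)(x)&=\bigg(\int_0^\infty\!\!\int_{|z-x|<\beta\sqrt t}|\D T_tf(z)|^2\,\frac{dw(z)}{V_{\sqrt t}(x)}\,\frac{dt}t\bigg)^{1/2}.
\end{align*}
The three choices of $\D$ give the vertical functions $g_V,S_V$ and the horizontal functions $g_H^j,S_H^j$ and $g_{H,*}^j,S_{H,*}^j$. For $\beta=1$ these are the operators of \cite{Sz}. The following is the result we improve, and we also use it on small cubes. It is proved in \cite[Theorem 2.1]{Sz} for $\alpha\in[-1/2,\infty)^d$ and in \cite{NSS} in general.

\begin{thmA}
Let $W$ be invariant under all $\sigma_i$, and let its restriction to $(0,\infty)^d$ be a Muckenhoupt $A_p$ weight for the measure $w$. Then $g$ and $S$ are of strong type $(p,p)$ if $1<p<\infty$, and of weak type $(1,1)$ if $p=1$.
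\end{thmA}

For these weights the aperture plays no role; see the last remark of \cite[Section 2]{Sz}. The proofs use Calder\'on--Zygmund theory, so the bounds depend on $W$ only through its $A_p$ constant.

\begin{defi}
Let $1\le p<\infty$ and $m=(m_i)_{i\in J}\in\{1,2\}^J$. A weight $W$ belongs to $\W_p^m$ if there are $C<\infty$ and $0<\theta<1$ with the following three properties.
\begin{itemize}
\item[(A)] For every $Q=Q(x,r)$ with $r\le\rho(x)$,
$$\av_QW\,\big(\av_QW^{1-p'}\big)^{p-1}\le C.$$
For $p=1$ the second factor means $\|W^{-1}\|_{L^\infty(Q)}$.
\item[(M)] For the same cubes and every $i\in J$,
$$W(\sigma_iQ)\le C\,(1+|x_i|/r)^{pm_i}\,W(Q).$$
\item[(G)] Whenever $x_iy_i\ge0$ for all $i\in J$,
$$W(Q_x)\le C\,e^{p\theta\ag(x,y)}\,W(Q_y).$$
\end{itemize}
\end{defi}

By H\"older's inequality and its converse, the inequality in (A) is equivalent to
\begin{equation}\label{A}
(\av_Q|f|)^p\,W(Q)\le C\int_Q|f|^pW\,dw\qquad\text{for all bounded }f.
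\end{equation}

To each $\D$ we attach an exponent $m$ and a profile $\Psi$. In the vertical case $m_i=2$ for all $i\in J$. In the horizontal cases $m_i=2$ for $i\ne j$, and $m_j=1$ if $j\in J$. With
$$
\Theta_\lambda(x)=\br x^{-N/2}\Big(\prod_{i=1}^d\br{x_i}^{k_i}\Big)\exp\Big(-\frac{\lambda|x|^2}{2\lambda+\beta^2}\Big),
$$
the profiles for $t\partial_t$, $\sqrt t\,\delta_j$ and $\sqrt t\,\delta_j^*$ are, respectively,
$$
\Psi_V(x)=\br x\,\Theta_N(x),\qquad \Psi_H(x)=\Theta_{N+2}(x),\qquad \Psi^j_{H,*}(x)=\br{x_j}\,\Theta_N(x).
$$

\begin{thm}\label{main}
Let $\alpha\in(-1,\infty)^d$ and $\beta>0$, and let $W$ be any weight on $\RR$. Let $S$ be any one of $S_V$, $S_H^j$, $S_{H,*}^j$, with its exponent $m$ and profile $\Psi$.
\begin{itemize}
\item[(a)] For $1<p<\infty$, $S$ is of strong type $(p,p)$ if and only if $W\in\W_p^m$ and $\Psi\in L^p(W)$.
\item[(b)] For $1\le p<\infty$, $S$ is of weak type $(p,p)$ if and only if $W\in\W_p^m$ and $\Psi\in L^{p,\infty}(W)$.
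\end{itemize}
\end{thm}

\begin{thm}\label{maing}
Let $\alpha\in(-1,\infty)^d$, and let $g$ be any one of $g_V$, $g_H^j$, $g^j_{H,*}$, with its exponent $m$. If $W\in\W_p^m$, then $g$ is of strong type $(p,p)$ when $1<p<\infty$ and of weak type $(1,1)$ when $p=1$. Conversely, the strong type $(p,p)$ of $g$ implies $W\in\W_p^m$ if $g$ is vertical and $1<p<\infty$, or if $g$ is horizontal and $1<p<2$.
\end{thm}

Since $\Psi_V$ is the largest profile, we obtain the optimal form of Theorem A.

\begin{cor}\label{cor}
Let $1<p<\infty$. The square functions $g_V$, $g_H^j$, $g_{H,*}^j$, $S_V$, $S_H^j$, $S_{H,*}^j$, $j=1,\dots,d$, are all bounded on $L^p(W)$ if and only if $W\in\W_p^{(1,\dots,1)}$ and $\Psi_V\in L^p(W)$. They are all of weak type $(1,1)$ if and only if $W\in\W_1^{(1,\dots,1)}$ and $\Psi_V\in L^{1,\infty}(W)$.
\end{cor}

The ranges of $p$ in the converse part of Theorem \ref{maing} cannot be enlarged.

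\begin{pro}\label{ex}
Let $d=1$ and $\alpha=-1/2$.
\begin{itemize}
\item[(a)] All three $g$-functions are of weak type $(1,1)$ for $W=e^{-x^2/2}$.
\item[(b)] Let $2\le p<\infty$ and $p/2-1<\kappa<p-1$. Then $g_H^1$ is of strong type $(p,p)$ for $W=|x|^\kappa e^{px^2/2}$, and so is $g^1_{H,*}$ for $W=|x|^\kappa e^{-px^2/2}$.
\end{itemize}
None of these weights satisfies \emph{(G)}.
\end{pro}

Theorems \ref{main} and \ref{maing} follow at once from the next three propositions, in which $1\le p<\infty$.

\begin{pro}\label{P1}
Let $W\in\W_p^m$. Then $T_tf$ is given by an absolutely convergent integral for $f\in L^p(W)$, and $S(f)\le S_0(f)+C\|f\|\Psi$, where $S_0$ is the part of $S$ with $t\le\br x$. Both $g$ and $S_0$ are of strong type $(p,p)$ if $p>1$, and of weak type $(1,1)$ if $p=1$.
\end{pro}

\begin{pro}\label{P2}
If $g$ or $S$ is of weak type $(p,p)$, then \emph{(A)} and \emph{(M)} hold. The weak type of $S$ implies $\Psi\in L^{p,\infty}(W)$, and its strong type implies $\Psi\in L^p(W)$.
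\end{pro}

\begin{pro}\label{P3}
Condition \emph{(G)} holds in each of the following cases: $S$ is of weak type $(p,p)$; $g_V$ is of strong type $(p,p)$; a horizontal $g$ is of strong type $(p,p)$ and $p<2$.
\end{pro}

We now state the kernel estimates. Extend $m$ by assigning arbitrary fixed values $m_i\ge0$ to the indices $i\notin J$, and put
$$
\Lambda_K(x,r)=\prod_{i\in K}(1+|x_i|/r)^{-m_i}.
$$
For the three choices of $\D$, let $P_t(z)$ be the product of $e^{-|z|^2/2}$ with
$$
te^{-Nt},\qquad \sqrt t\,e^{-(N+2)t},\qquad \sqrt t\,e^{-Nt}\br{z_j},
$$
respectively.

\begin{pro}\label{K}
Fix $0<\eta<1$. Let $|z-x|\le\beta\sqrt t$, $K=\{i:x_iy_i<0\}$ and $\Phi=\Phi_t(\bar x,\bar y)$.
\begin{itemize}
\item[(a)] If $t\le1$, then
$$|G_t(z,y)|+|\D G_t(z,y)|\lesssim\frac{\Lambda_K(x,\sqrt t)}{V_{\sqrt t}(x)}\,e^{-(1-\eta)\Phi}.$$
\item[(b)] If $t\ge1$, and $z=x$ or $t\le\br x$, then $|\D G_t(z,y)|\lesssim e^{-Nt/2}e^{-(1-\eta)\Phi}$.
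\item[(c)] If $t\ge\br x$, then $|\D G_t(z,y)|\lesssim P_t(z)\,e^{-(1-\eta)|y|^2/2}$.
\end{itemize}
Moreover, with $f_*=\chi_{(1,2)^d}$,
\begin{equation}\label{prof}
\int_{\br x}^\infty\!\int_{|z-x|<\beta\sqrt t}P_t(z)^2\,\frac{dw(z)}{V_{\sqrt t}(x)}\,\frac{dt}{t}\lesssim\Psi(x)^2\lesssim S(f_*)(x)^2,
\end{equation}
where the first inequality holds for all $x$ and the second for large $|x|$.
\end{pro}

The factor $\Lambda_K$ is the source of condition (M). For the Dunkl heat kernel, decay of this kind is known for all reflection groups by the work of Dziuba\'nski and Hejna \cite{DH}.

\begin{rem}
The weight $e^{\varepsilon|x|^2}$ lies in $\W_p^m$ exactly when $|\varepsilon|<p/2$. Within this range, and for $p>1$, $S_V$ and $S_{H,*}^j$ are bounded if $\varepsilon<pN/(2N+\beta^2)$ and unbounded if $\varepsilon>pN/(2N+\beta^2)$. For $S_H^j$ one replaces $N$ by $N+2$. Thus different apertures give different classes. Weak and strong type also differ for $p>1$, as $W=\Psi_V^{-p}\br x^{-d}$ shows when $J=\emptyset$.

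For a non-symmetric example, let $1\in J$ and $W=1+\max(x_1,0)^a$, $a>0$. Then $S_V$ is of weak type $(p,p)$ exactly when $a\le4p$, and $S_H^1$ exactly when $a\le2p$.
\end{rem}

\begin{rem}
We do not characterize the weights for a single $g$-function at $p=1$, or for a single horizontal $g$-function at $p\ge2$. In these cases (A) and (M) are necessary, and adding (G) gives a sufficient condition that is not necessary in general. Corollary \ref{cor} is not affected by this.
\end{rem}

\section{Sufficiency of the conditions}\label{suf}

We start with a standard localization lemma; compare \cite{BHS}. Part (b) is Wolff's extension argument, see \cite{KM} for metric measure spaces.

\begin{lem}\label{loc}
Suppose \eqref{A} holds for all $Q(x,r)$ with $r\le c\rho(x)$, for some $c>0$. Fix $M\ge1$. Then the following hold uniformly in $Q=Q(x,r)$ with $r\le M\rho(x)$.
\begin{itemize}
\item[(a)] Inequality \eqref{A} is valid. In particular, $(w(E)/w(Q))^p\,W(Q)\lesssim W(E)$ for $E\subset Q$, so $W\,dw$ is doubling on such cubes.
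\item[(b)] There is $U\in A_p(\RR,w)$, with bounded $A_p$ constant, such that $U\simeq W$ on $Q$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\rho\simeq\rho(x)$ on $Q$. So $Q$ is covered by boundedly many congruent subcubes to which the hypothesis applies, chosen so that any two are joined by a chain in which consecutive cubes share a fixed portion of their volume. Applying \eqref{A} to the indicators of the overlaps shows that all these cubes have comparable $W$-measure. Summing \eqref{A} over them gives (a).

By (a), $W$ is an $A_p$ weight on the space of homogeneous type $(Q,w)$, with uniform constants. Jones' factorization and the reverse H\"older inequality give $W=v_1v_2^{1-p}$ on $Q$, where $v_1^s,v_2^s\in A_1(Q,w)$ for a fixed $s>1$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator of $(\RR,w)$. The functions $u_l=\mathcal M(v_l^s\chi_Q)^{1/s}$ are comparable to $v_l$ on $Q$, and they are global $A_1$ weights by the Coifman--Rochberg theorem. Take $U=u_1u_2^{1-p}$.
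\end{proof}

We now prove Proposition \ref{P1}. Fix $\eta=(1-\theta)/4$. Let $\mathcal Q$ be the family of maximal dyadic cubes $Q$ with $\ell(Q)\le\inf_Q\rho$. It is a partition of $\RR$, each cube lies in one orthant, and $\ell(Q)\simeq\rho$ on $3Q$. The sets $Q^*=\bigcup_{K\subset J}\sigma_K(3Q)$, $Q\in\mathcal Q$, have bounded overlap.

Let $x\in Q_0\in\mathcal Q$ and $\ell=\ell(Q_0)$. Call $(t,y)$ \emph{local} if $t\le\ell^2$ and $y\in Q_0^*$, and \emph{global} otherwise. Splitting the kernel accordingly, we bound $g$ and $S_0$ by a local and a global part. Since $w\{z:|z-x|<\beta\sqrt t\}\lesssim V_{\sqrt t}(x)$, kernel bounds that are uniform in $z$ serve for both operators.

\subsection{The local part}\label{sloc}
Only (A) and (M) are used here. By the bounded overlap, it suffices to bound the $L^p(W)$ norm of the local part on $Q_0$ by $C\|f\chi_{Q_0^*}\|$, with the weak norm when $p=1$. So assume that $f$ is supported in $Q_0^*\cap\sigma_KO$, where $O$ is the orthant containing $Q_0$ and $K\subset\{1,\dots,d\}$. Then $F=|f|\circ\sigma_K$ is supported in $3Q_0\cap O$, because reflecting a point into $O$ does not increase any coordinate distance to the center of $Q_0$.

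If $K=\emptyset$, apply Lemma \ref{loc}\,(b) to $3Q_0$, restrict $U$ to $O$, and extend it by reflections. Theorem A for this weight gives the required bound.

Let $K\ne\emptyset$ and $\widetilde W=W\circ\sigma_K$. In the rest of this subsection $Q$ and $P$ denote dyadic subcubes of $Q_0$. Let $c_Q$ be the center of $Q$ and $\Lambda(Q)=\Lambda_K(c_Q,\ell(Q))$. If the exponents $m_i\ge1$, $i\notin J$, are large enough, then
\begin{equation}\label{mir}
\Lambda(Q)^p\,W(Q)\lesssim\widetilde W(Q).
\end{equation}
To see this, apply one reflection at a time. For $i\in J$ use (M). For $i\in K\setminus J$ we may assume that $3Q_0$ crosses $\{x_i=0\}$, since otherwise $f=0$. Then a cube and its $\sigma_i$-image lie in a common cube of side $\simeq|(c_Q)_i|+\ell(Q)\lesssim\ell$, and Lemma \ref{loc}\,(a) applies.

Use Proposition \ref{K}\,(a) for $\ell(Q)/2<\sqrt t\le\ell(Q)$, where $x\in Q$. Split $3Q_0$ into annuli by means of the triples of the dyadic ancestors of $Q$. The Gaussian decay, the doubling of $w$ and the monotonicity of $\Lambda_K(x,\cdot)$ bound the local part by a multiple of
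\begin{equation}\label{dy}
\sum_Qa_Q\chi_Q,\qquad a_Q=\Lambda(Q)\av_{3Q}F.
\end{equation}

We treat \eqref{dy} by principal cubes, as is customary for potential operators \cite{P}. Call a family sparse if its cubes contain pairwise disjoint sets $E_Q$ with $w(E_Q)\gtrsim w(Q)$. By (A), the same inequality then holds for $W$ and $\widetilde W$.

Fix $i\in K$. The family $\mathcal S_1$ of cubes touching $\{x_i=0\}$ is sparse: let $E_Q$ be the half of $Q$ farther from this hyperplane. Define $\mathcal S_2$ by starting from $Q_0$ and adding, for each $P$ already chosen, the maximal $Q\subset P$ with $\av_{3Q}F>C_1\av_{3P}F$. For large $C_1$ this family is sparse, by the weak type $(1,1)$ of $\mathcal M$ with respect to $w$. If $x\in Q\notin\mathcal S_1$, then $\ell(Q)\le|x_i|$. Summing a geometric series in the $i$th factor of $\Lambda$, we get
$$
\sum_{Q\subset P,\ Q\notin\mathcal S_1}\Lambda(Q)\chi_Q\lesssim\Lambda(P)\chi_P .
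$$
Group the cubes outside $\mathcal S_1$ according to the smallest $P\in\mathcal S_2$ containing them. This bounds \eqref{dy} by a multiple of the sums over $\mathcal S_1$ and $\mathcal S_2$. It remains to estimate $\sum_{Q\in\mathcal S}a_Q\chi_Q$ for a sparse family $\mathcal S$.

For $1<q<\infty$ and any numbers $u_Q\ge0$,
\begin{equation}\label{sp}
\Big\|\sum_{\mathcal S}u_Q\chi_Q\Big\|_{L^q(W)}^q\lesssim\sum_{\mathcal S}u_Q^q\,W(Q).
\end{equation}
This follows by duality from H\"older's inequality, the bound $W(Q)\lesssim W(E_Q)$, and the $L^{q'}$ bound for the dyadic maximal operator of $W\,dw$. For $p>1$, we get from \eqref{sp}, \eqref{mir} and Lemma \ref{loc}\,(b) for $\widetilde W$ that
$$
\Big\|\sum_{\mathcal S}a_Q\chi_Q\Big\|^p\lesssim\sum_{\mathcal S}(\av_{3Q}F)^p\,\widetilde W(E_Q)\lesssim\int_{Q_0}(\mathcal MF)^p\,\widetilde W\,dw\lesssim\|f\|^p .
$$

For $p=1$, \eqref{mir} and \eqref{A} give $a_QW(Q)\lesssim\int_{3Q}F\widetilde W\,dw$. By Vitali's lemma and local doubling, the cubes with $a_Q>\lambda$ therefore cover a set of $W$-measure $\lesssim\|f\|/\lambda$, for every $\lambda>0$. For $n\ge0$ let $\mathcal S^n$ consist of the $Q\in\mathcal S$ with $4^{-n-1}\lambda<a_Q\le4^{-n}\lambda$. By \eqref{sp} with $q=3$ and sparseness,
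$$
W\Big\{\sum_{\mathcal S^n}\chi_Q>2^n\Big\}\lesssim8^{-n}\,W\Big(\bigcup_{\mathcal S^n}Q\Big)\lesssim2^{-n}\,\frac{\|f\|}{\lambda}.
$$
Outside these sets and the cubes with $a_Q>\lambda$, we have $\sum_{\mathcal S}a_Q\chi_Q\le2\lambda$. This is the weak type bound.

\subsection{The global part}
Now take $m_i=0$ for $i\notin J$. If $y\notin Q_0^*$, then $|\bar x-\bar y|\ge\ell$. So \eqref{size} shows that every global pair satisfies
$$
1+\Phi_t(\bar x,\bar y)\gtrsim t_*/\ell^2+\ell^2/t_* .
$$
Hence powers of $t_*/\ell^2$ are absorbed by $e^{-\eta\Phi}$. Also $\Lambda_K(x,\ell)/w(Q_0)\gtrsim\ell^C$. For the times occurring in $g$ and $S_0$, Proposition \ref{K}\,(a),\,(b) and \eqref{ag} thus give
$$
|\D G_t(z,y)|\lesssim\min\Big(\frac t{\ell^2},\frac{\ell^2}t\Big)\,\frac{\Lambda_K(x,\ell)}{w(Q_0)}\,e^{-(1-2\eta)\ag(\bar x,\bar y)},
$$
where we may take $K=\{i\in J:x_iy_i<0\}$. The first factor has bounded norm in $L^2(dt/t)$.

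For $Q_1\in\mathcal Q$, let $\ag_{01}$ be the value of $\ag(\bar x,\bar y)$ at the centers of $Q_0$ and $Q_1$. On $Q_0\times Q_1$ this function differs from $\ag_{01}$ by $O(1)$, and $K$ is constant a.e. By Minkowski's inequality and \eqref{A}, the global part of $f\chi_{Q_1}$ has $L^p(W)$ norm on $Q_0$ at most a multiple of
$$
\frac{w(Q_1)}{w(Q_0)}\,\frac{\Lambda_K(c_{Q_0},\ell)\,W(Q_0)^{1/p}}{W(Q_1)^{1/p}}\,e^{-(1-2\eta)\ag_{01}}\,\|f\chi_{Q_1}\|.
$$
Conditions (M) and (G), with local doubling, yield
$$
\Lambda_K(c_{Q_0},\ell)\,W(Q_0)^{1/p}\lesssim W(\sigma_KQ_0)^{1/p}\lesssim e^{\theta\ag_{01}}W(Q_1)^{1/p}.
$$
If $\ag_{01}\le n$, $n\ge1$, then by \eqref{size} we have $\ell/n\lesssim\ell(Q_1)\lesssim n\ell$, and $Q_1$ lies within distance $Cn\ell$ of $\sigma_KQ_0$. So $w(Q_1)\lesssim n^Cw(Q_0)$, and there are $\lesssim n^{2d}$ such cubes. The coefficient of $\|f\chi_{Q_1}\|$ is therefore $\lesssim e^{-\eta\ag_{01}}$. This is a symmetric matrix with bounded row sums. By Schur's test, the global part is of strong type $(p,p)$, also for $p=1$.

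\subsection{Large times}
Condition (G) with $x=0$ gives $W(Q_y)^{-1/p}\lesssim e^{\theta|y|^2/2}$. Summing \eqref{A} over $\mathcal Q$, we obtain
$$
\int e^{-(1-\eta)|y|^2/2}|f(y)|\,dw(y)\lesssim\|f\|\int e^{-3\eta|y|^2/2}\,dw(y)\lesssim\|f\|.
$$
In view of \eqref{G}, $T_tf$ is then well defined and may be differentiated under the integral sign. By Proposition \ref{K}\,(c) and \eqref{prof}, the part of $S(f)(x)$ with $t>\br x$ is $\lesssim\|f\|\Psi(x)$. This completes the proof of Proposition \ref{P1}. \qed

\section{Necessity of the conditions}\label{nec}

In the proofs of Propositions \ref{P2} and \ref{P3} all test functions are bounded and compactly supported. For the vertical functions we use the inequality
\begin{equation}\label{cs}
|T_{t_1}f(z)-T_{t_2}f(z)|\le\Big(\log\frac{t_2}{t_1}\Big)^{1/2}\|t\partial_tT_tf(z)\|_{L^2((t_1,t_2),\,dt/t)} .
\end{equation}
In the vertical case $j$ denotes any fixed index.

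\subsection{The local conditions and the profile}

\begin{proof}[Proof of Proposition \ref{P2}]
The assertions about $\Psi$ follow from \eqref{prof}, since $\Psi$ is bounded and $W$ is locally integrable.

We use the following observation. Let $Q'$ be a cube of side $2r$, and suppose that $\D T_tf(z)$ has norm at least $a$ in $L^2((c_1r^2,c_2r^2),dt/t)$ for every $z\in2Q'$. Then $g(f)\ge a$ on $Q'$. By doubling, also $S(f)\gtrsim a$ on $Q'$, with a constant depending on $c_1,c_2$.

\emph{Condition} (A). Let $Q=Q(x,r)$ and $Q'=Q(x+4re_j,r)$, where $r\le c\rho(x)$ and the small constant $c$ is chosen last. Let $y\in Q$ and $z\in2Q'$. Then $|z_j-y_j|\ge r$, and $z_iy_i\ge-49r^2$ for all $i$. Fix $C_2$ so large that $z_iy_i/\tau\ge-c_0$ when $t\ge C_2r^2$. By \eqref{G2}, \eqref{b} and \eqref{size},
\begin{equation}\label{low}
G_t(z,y)\simeq1/w(Q),\qquad C_2r^2\le t\le2C_2r^2 .
\end{equation}
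For these $t$ and small $c$ we have $|e^{\pm2t}-1||z_j|\le r/2$. So by \eqref{der} the horizontal kernels $\D G_t(z,y)$ have constant sign and modulus $\simeq1/w(Q)$. In the vertical case, Proposition \ref{K}\,(a) and reverse doubling give $|G_{C_3r^2}(z,y)|\le\frac12G_{C_2r^2}(z,y)$ for a large $C_3$, and we apply \eqref{cs}.

In all cases the square function of any $f\ge0$ supported in $Q$ is $\gtrsim\av_Qf$ on $Q'$. The weak type gives $(\av_Qf)^pW(Q')\lesssim\|f\|^p$. The same argument with the two cubes exchanged and $f=\chi_{Q'}$ gives $W(Q)\lesssim W(Q')$. Thus \eqref{A} holds for $r\le c\rho(x)$, and (A) follows from Lemma \ref{loc}.

\emph{Condition} (M). Let $i\in J$. By local doubling we may assume that $r\le c\rho(x)$ and that $|x_i|/r$ is large. Take $f=\chi_Q$, $y\in Q$, $z\in\sigma_i(2Q')$, and $t$ as in \eqref{low}. Now $z_iy_i/\tau\le-1/c_0$, so $G_t(z,y)$ has constant sign and modulus $\simeq(r/x_i)^2/w(Q)$.

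The horizontal derivatives $\D$ multiply this kernel by a factor of constant sign. Its modulus is $\simeq1$ if $i\ne j$, and $\simeq|x_j|/r$ if $i=j$. In the vertical case, Proposition \ref{K}\,(a) gives $|T_{\varepsilon r^2}f(z)|\lesssim\varepsilon(r/x_i)^2$, and we apply \eqref{cs} to the times $\varepsilon r^2$ and $C_2r^2$, with a small fixed $\varepsilon$. In all cases the square function of $f$ is $\gtrsim(r/|x_i|)^{m_i}$ on $\sigma_iQ'$. Hence
$$
W(\sigma_iQ)\simeq W(\sigma_iQ')\lesssim(|x_i|/r)^{pm_i}\,W(Q).
$$
\end{proof}

\subsection{The growth condition}

We construct a chain of truncated exponentials in which the square function of each member dominates the next one with a gain. Boundedness then forces their norms to decrease geometrically, which makes the growth rate strictly subcritical.

\begin{proof}[Proof of Proposition \ref{P3}]
By Proposition \ref{P2}, Lemma \ref{loc} is available. Put $\phi(x)=W(Q_x)^{1/p}$. The square functions commute with reflections, so it is enough to work in $\mathcal C=\{x:x_i\ge0\text{ for }i\in J\}$.

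\emph{Step 1: the test functions.} We choose a large $R$, then $M>4R^2$, and then a large $R_0$. Unless marked otherwise, constants in Steps 1--3 do not depend on these three parameters. Let $x,y\in\mathcal C$ satisfy
\begin{equation}\label{xy}
|y|\ge R_0,\qquad |x-y|=Mh,\quad\text{where }h=1/|y|.
\end{equation}
Put $\xi=(x-y)/|x-y|$ and
$$
\gamma(s)=y+R^3h\sum_{i\in J}e_i+sh\xi,\qquad 0\le s\le M.
$$
Thus $\gamma_i(s)\ge R^3h$ for $i\in J$. Let $B_s$ be the ball with center $\gamma(s)$ and radius $Rh$, and let $B_s^\pm=\{v\in B_s:\pm(v_j-\gamma_j(s))>Rh/2\}$. Define
$$
\varphi(v)=e^{-\xi\cdot(v-\gamma(0))/h},\qquad f_s=\varphi\chi_{B_s},\qquad f_s^\pm=\varphi\chi_{B_s^\pm}.
$$

Let $s'=s+2u_0\le M$, where $R^2\le u_0\le2R^2$. Consider
$$
v\in B_s,\qquad |z-\gamma(s')|\le(1+\beta)Rh,\qquad t=uh^2,\quad R^2\le u\le3R^2,
$$
and put $Z=(z-v)/h$. Then $|Z-2u_0\xi|\le(2+\beta)R$. As $R_0\to\infty$, we have $h|z+v|\to2$, and therefore, uniformly,
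$$
\Phi_t(z,v)=\frac{|Z|^2}{4u}+u+o(1)=\xi\cdot Z+\frac{|Z-2u\xi|^2}{4u}+o(1).
$$
For $i\in J$ we have $z_i\simeq v_i\gtrsim\sqrt t$. So \eqref{G2} and \eqref{b} give, for large $R_0$,
\begin{equation}\label{flat}
G_t(z,v)\,\varphi(v)\,dw(v)\simeq\varphi(z)\exp\Big(-\frac{|Z-2u\xi|^2}{4u}\Big)\frac{dv}{(Rh)^d}.
\end{equation}

\emph{Step 2: a lower bound.} Let $C_4$ be a large constant, take $R\ge C_4$, and let $\mathcal T$ be the interval of times with $u_0\le u\le u_0+C_4R$. Its $dt/t$ measure is $\simeq1/R$. We claim that
\begin{equation}\label{gain}
\sum_\pm\|\D T_tf_s^\pm(z)\|_{L^2(\mathcal T,\,dt/t)}\gtrsim
\begin{cases}R^{1/2}\varphi(z)&\text{in the vertical case},\\ R^{-1/2}\varphi(z)&\text{in the horizontal cases.}\end{cases}
\end{equation}
The exponential in \eqref{flat} is at least $e^{-(2+\beta)^2/4}$ at the left end of $\mathcal T$, and at most $e^{-(2C_4-2-\beta)^2/12}$ at the right end. Fix $C_4$ so large that $T_tf_s^+(z)$ drops by at least a half between these ends. Then \eqref{cs} proves the vertical case.

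With $C_4$ fixed, the exponential is $\simeq1$ on all of $\mathcal T$. For given $z$ and $t$, the numerator in \eqref{der} is an affine function of $v_j$ with slope $\pm1$. On at least one of the caps $B_s^\pm$ it has constant sign and modulus at least $Rh/2\simeq\sqrt t$. Hence $\sum_\pm|\D T_tf_s^\pm(z)|\gtrsim\varphi(z)$ on $\mathcal T$, and the horizontal cases follow.

\emph{Step 3: one link of the chain.} We show that if $R$ is large, then for every $0\le s\le M-4R^2$ there is $s'\in[s+2R^2,s+4R^2]$ with
\begin{equation}\label{link}
\|f_{s'}\|\le e^{-1}\|f_s\|.
\end{equation}
Note that $\|f_s^\pm\|\le\|f_s\|$.

If $g_V$ is of strong type, \eqref{gain} gives $\|f_{s'}\|\lesssim R^{-1/2}\|f_s\|$ for every such $s'$.

If a horizontal $g$ is of strong type, use $\lfloor R\rfloor$ values of $s'$ spaced $2R$ apart. The balls $B_{s'}$ are disjoint, so \eqref{gain} gives $R^{-p/2}\sum_{s'}\|f_{s'}\|^p\lesssim\|f_s\|^p$. For one of these values, $\|f_{s'}\|\lesssim R^{1/2-1/p}\|f_s\|$. This suffices when $p<2$.

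Finally, let $S$ be of weak type. Given $x'\in B_{s'}$, let $z$ range over the ball with center $x'-\frac12\beta Rh\xi$ and radius $\frac14\beta Rh$. For $t\in\mathcal T$ this ball lies in $\{|z-x'|<\beta\sqrt t\}$ and has $w$-measure $\simeq V_{\sqrt t}(x')$. On it, $\varphi(z)\ge e^{\beta R/4}\varphi(x')$. So \eqref{gain} yields
$$
S(f_s^+)+S(f_s^-)\gtrsim R^{-1/2}e^{\beta R/4}f_{s'}.
$$
The nonzero values of $f_{s'}$ differ by a factor of at most $e^{2R}$, whence $\|f_{s'}\|\lesssim R^{1/p}\|f_{s'}\|_{L^{p,\infty}(W)}$. It follows that $\|f_{s'}\|\lesssim R^{3/2}e^{-\beta R/4}\|f_s\|$. This proves \eqref{link} in all cases, and we now fix $R$.

\emph{Step 4: iteration.} Start at $s=0$ and apply \eqref{link} until $s>M-4R^2$. This takes at least $M/(4R^2)-1$ links. By Lemma \ref{loc}, $\|f_0\|\le C_R\phi(y)$, and the last function satisfies $\|f_s\|\ge c_Re^{-M}\phi(x)$. These constants do not depend on $M$, because $h/2\le\rho(x),\rho(y)\le2h$ for large $R_0$. Thus
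$$
\phi(x)\le C_R'\exp\big(M-M/(4R^2)\big)\,\phi(y).
$$
Fixing $M$ large, we find $0<\theta_0<1$ such that $\phi(x)\le e^{\theta_0M}\phi(y)$ under \eqref{xy}. Enlarge $R_0$ so that $\theta=\theta_0(1-M/R_0^2)^{-1}$ lies in $(0,1)$.

Now let $x,y\in\mathcal C$ be arbitrary. Take a path from $y$ to $x$ of Agmon length at most $\ag(x,y)+1$. Folding it by $v\mapsto\bar v$, we may assume that it lies in $\mathcal C$. Suppose first that it stays in $\{|v|\ge R_0\}$. Put $y_0=y$, and let $y_{n+1}$ be the first later point with $|y_{n+1}-y_n|=M/|y_n|$. Each of the resulting arcs has Agmon length at least $M(1-M/R_0^2)$, and $\phi(y_{n+1})\le e^{\theta_0M}\phi(y_n)$. For the last point $y_n$, local doubling gives $\phi(x)\lesssim\phi(y_n)$. Hence $\phi(x)/\phi(y)$ is at most a constant times the exponential of $\theta$ times the length of the path.

If the path meets $\{|v|\le R_0\}$, apply this to the portions before its first and after its last visit to that ball, on which $\phi\simeq1$. In either case $\phi(x)\lesssim e^{\theta\ag(x,y)}\phi(y)$, which is (G).
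\end{proof}

\subsection{Critical weights for the $g$-functions}

\begin{proof}[Proof of Proposition \ref{ex}]
Since $\ag(0,x)=x^2/2$, all three weights violate (G).

(a) The weight satisfies (A), and (M) is void, so Section \ref{sloc} handles the local part. With $\zeta=(e^tx-e^{-t}y)/\sqrt{2\tau}$ we have
$$
G_t(x,y)=(2\pi\tau)^{-1/2}e^{(x^2-y^2)/2}e^{-\zeta^2},\qquad
\partial_t\zeta=\sqrt{2/\tau}\,e^tx-(1+\coth2t)\zeta .
$$
Also $\delta_1^*G_t=\sqrt{2/\tau}\,e^t\zeta\,G_t$ and $\delta_1=2x-\delta_1^*$. In all three cases, therefore,
$$
|\D G_t(x,y)|\lesssim(t^{-1/2}+|x|)\,e^{-t/2-\zeta^2/2}\,e^{(x^2-y^2)/2}.
$$
For $t\le1$ we have $|\zeta|\simeq t^{-1/2}|(e^{2t}-1)x-(y-x)|$. Let $(t,y)$ be global. The times with $t|x|\simeq|x-y|$ form a set of bounded $dt/t$ measure, on which $t\gtrsim\ell^2$. For all other $t\le1$ we have $1+\zeta^2\gtrsim t/\ell^2+\ell^2/t$. Hence the global kernel has $L^2(dt/t)$ norm $\lesssim\br xe^{(x^2-y^2)/2}$. The global part is then $\lesssim\br xe^{x^2/2}\|f\|$, and $\br xe^{x^2/2}\in L^{1,\infty}(W)$.

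(b) Upper signs refer to $g_H^1$ and lower signs to $g^1_{H,*}$. Let $H_s=e^{s\partial^2}$, $F(y)=e^{\pm y^2/2}f(y)$, $a=e^{\mp2t}$ and $s=|1-a^2|/4$. Mehler's formula reads $e^{\pm x^2/2}T_tf(x)=a^{1/2}H_sF(ax)$. Since $ds=a^2dt$,
$$
e^{\pm x^2}g(f)(x)^2=\int a\,|(\partial H_sF)(ax)|^2\,ds,\qquad a=\sqrt{1\mp4s},
$$
where $0<s<1/4$ for the upper sign and $0<s<\infty$ for the lower. We must bound this in $L^{p/2}(|x|^\kappa dx)$ by $C\|F\|^2_{L^p(|x|^\kappa dx)}$. Note that $|x|^\kappa\in A_p$. For $s>1/8$, Minkowski's inequality gives the bound, because $\int_{s>1/8}a^{1-2(1+\kappa)/p}\,ds/s<\infty$.

For $s\le1/8$, pair with a function $\psi\ge0$ and substitute $y=ax$. The result is at most a constant times
$$
\int\Big(\sum_{n\ge3}\ \sup_{2^{-n-1}\le s\le2^{-n}}s|\partial H_sF(y)|^2\Big)\Big(\sup_{0<u\le1/8}\frac1u\int_0^u\psi\big(y/a(s)\big)\,ds\Big)dy .
$$
The first factor is $\lesssim\sum_n2^{-n}(\mathcal M\partial H_{2^{-n-1}}F)^2$. It satisfies the required $L^{p/2}(|y|^\kappa dy)$ bound by the classical $A_p$-weighted Fefferman--Stein and Littlewood--Paley inequalities. The second factor is $\lesssim\mathcal M(\psi\chi_{\{|y|/2\le|\cdot|\le2|y|\}})(y)$. Splitting into dyadic annuli shows that this localized maximal operator is bounded on the dual of $L^{p/2}(|y|^\kappa dy)$. H\"older's inequality finishes the proof.
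\end{proof}

\section{Kernel estimates}\label{ker}

\begin{proof}[Proof of Proposition \ref{K}]
The function $\Phi_t^{1/2}$ is a norm on $\mathbb R^{2d}$. By \eqref{size},
\begin{equation}\label{shift}
\big|\Phi_t(\bar z,\bar y)^{1/2}-\Phi^{1/2}\big|\lesssim|z-x|/\sqrt{t_*}.
\end{equation}
Also $|t\partial_t\Phi|\le\Phi$, because $t\le\sinh t\cosh t$.

(a) Here $\tau\simeq t$. Let first $z=x$. Since $\big||x_i|-|y_i|\big|\lesssim\sqrt{t\Phi}$, the quantities $1+|x_iy_i|/t$ and $(1+|x_i|/\sqrt t)^2$ agree up to a factor $C(1+\Phi)$. For $i\in K\setminus J$ we have $|x_i|\le|x_i-y_i|\lesssim\sqrt{t\Phi}$. Thus \eqref{G2} and \eqref{b} give
$$
|G_t(x,y)|+|t\partial_tG_t(x,y)|\lesssim\frac{(1+\Phi)^Ce^{-\Phi}}{V_{\sqrt t}(x)}\,\Lambda_{K\setminus J}(x,\sqrt t)\prod_{i\in K\cap J}\Big(1+\frac{|x_i|}{\sqrt t}\Big)^{-2}.
$$
By \eqref{der}, a horizontal $\D$ multiplies $G_t$ by a factor of modulus $\lesssim|x_j-y_j|/\sqrt t+\sqrt t\,|x|$. This is $\lesssim\Phi^{1/2}$ unless $j\in K\cap J$, in which case it is $\lesssim\Phi^{1/2}+|x_j|/\sqrt t$. This proves (a) for $z=x$.

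For general $z$, apply this result at the point $z$, with $\eta/2$ in place of $\eta$. We have $V_{\sqrt t}(z)\simeq V_{\sqrt t}(x)$ and $1+|z_i|/\sqrt t\simeq1+|x_i|/\sqrt t$. The set $K$ changes only by indices with $|x_i|\le\beta\sqrt t$, and the right side of \eqref{shift} is bounded. So (a) follows.

(b) For $t\ge1$, formulas \eqref{der}--\eqref{b} give
$$
|\D G_t(z,y)|\lesssim te^{-Nt}(1+|z|+|y|)^Ce^{-\Phi_t(\bar z,\bar y)},
$$
and $\Phi_t(\bar z,\bar y)\simeq|z|^2+|y|^2$. Under the hypotheses of (b), the right side of \eqref{shift} is $\lesssim\br x^{1/2}\lesssim(1+\Phi)^{1/4}$. This gives (b).

(c) If $t\ge\br x$, then $|z|\lesssim t$, so $|z|/\tau\lesssim1$. The functions $\mathcal E_i$ and $\mathcal E_i'$ at $z_iy_i/\tau$ are therefore $\lesssim e^{C|y|}$. From \eqref{G} we get
$$
|G_t(z,y)|+|\partial_tG_t(z,y)|\lesssim e^{-Nt}e^{-|z|^2/2}e^{-|y|^2/2+C|y|}.
$$
The two factors in \eqref{der} have modulus $\lesssim e^{-2t}\br y$ and $\lesssim\br{z_j}\br y$, respectively. This gives (c).

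It remains to prove \eqref{prof}. Let $\lambda=N+2$ if $\D=\sqrt t\,\delta_j$, and $\lambda=N$ otherwise. Put $\mu=2\lambda/\beta^2$ and parametrize the cone by
$$
z=\frac{\mu}{1+\mu}\,x+\zeta,\qquad t=\frac{|z-x|^2}{\beta^2}+s,\qquad \zeta\in\RR,\quad s>0.
$$
Completing the square,
\begin{equation}\label{sq}
|z|^2+2\lambda t=\frac{2\lambda}{2\lambda+\beta^2}\,|x|^2+(1+\mu)|\zeta|^2+2\lambda s.
\end{equation}
For $t\ge1$, the ratios $\sqrt t/\br x$, $\br x/\sqrt t$ and $\br{z_j}/\br{x_j}$ are all $\lesssim1+|\zeta|+s$. In particular $V_{\sqrt t}(x)\gtrsim\br x^N(1+|\zeta|+s)^{-C}$. By doubling,
$$
\int(1+|\zeta|)^Ce^{-|\zeta|^2}\,dw(z)\lesssim\prod_i\br{x_i}^{2k_i}.
$$
Integrating in $\zeta$ and $s$ with the help of \eqref{sq} gives the first inequality in \eqref{prof}.

For the second, keep only the part of the cone where $0<s<1$ and, for all $i$, $1<|\zeta_i|<2$ and $\zeta_ix_i\ge0$. For large $|x|$ we have there $t\simeq|x|^2$, $|z_i|\simeq\br{x_i}$ and $V_{\sqrt t}(x)\simeq|x|^N$. Moreover $|z|/\tau\to0$ as $|x|\to\infty$. Uniformly in $y\in(1,2)^d$, formula \eqref{G} then gives
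$$
G_t(z,y)\simeq e^{-Nt-|z|^2/2},\qquad \partial_t\log G_t(z,y)=-N+o(1).
$$
The factors in \eqref{der} equal $(2y_j+o(1))e^{-2t}$ and $2z_j+o(1)$. Hence $\D G_t(z,y)$ has constant sign in $y$ and modulus $\simeq P_t(z)$. So $|\D T_tf_*(z)|\simeq P_t(z)$ on this part of the cone, and \eqref{sq} yields $S(f_*)(x)\gtrsim\Psi(x)$.
\end{proof}

\end{document}
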